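\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\title{An Existence Theorem for Walsh Spectra and Partial Difference Sets with Hadamard Parameters in Galois Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

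\begin{document}
\maketitle

\begin{abstract}
We determine, up to signs and uniform repetition, which pairs of multisets occur as the values and the Walsh spectrum of a rational vector-valued function on $\F_2^{2c}$. Parseval's identity and one lattice condition are the only obstructions. For every finite group $K$, this gives a necessary and sufficient condition for $\F_2^{2c}\times K$ to contain a Hadamard difference set when $c$ is large, and a similar condition for strongly regular Cayley graphs with Hadamard parameters. We use it to find all odd prime powers $q$ for which some Galois domain $\F_{2^m}\times\F_q$ contains a partial difference set with Hadamard parameters. They are the powers $q=p^{2t}$ with $t\ge2$ and the squares of the Mersenne primes.
\end{abstract}

\section{Introduction}

\subsection{Partial Difference Sets and Their Relatives}

Partial difference sets connect strongly regular graphs, symmetric designs and two-weight codes. Most known examples come from an algebraic identity in a finite field. This paper gives a general existence theorem of another kind, in which the evident necessary conditions become sufficient after the group is enlarged by an elementary abelian $2$-group.

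\begin{definition}[Partial difference set]
Let $G$ be a group of order $v$ and $D$ a $k$-subset of $G\setminus\{1\}$. We call $D$ a $(v,k,\lambda,\mu)$ \emph{partial difference set} (PDS) if the quotients $gh^{-1}$ of distinct elements of $D$ cover each element of $D$ exactly $\lambda$ times and every other nonidentity element exactly $\mu$ times.
\end{definition}

If $D$ is \emph{reversible}, that is, closed under inversion, then its Cayley graph is a $(v,k,\lambda,\mu)$ strongly regular graph (SRG) \cite{Ma}. The PDSs with $\lambda=\mu$ are, up to translation, the difference sets.

\begin{definition}[Hadamard parameters]
The \emph{Hadamard parameters} are
\[
(v,k,\lambda,\mu)=(4N^2,\;2N^2\pm N,\;N^2\pm N,\;N^2\pm N).
\]
A difference set with these parameters is a \emph{Hadamard difference set} (HDS).
\end{definition}

Translates and complements of an HDS are again HDSs. So a group contains an HDS exactly when it contains a PDS with Hadamard parameters. It contains a reversible HDS exactly when it has a strongly regular Cayley graph with these parameters.

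\subsection{Partial Difference Sets in Galois Domains}

A \emph{Galois domain} is a direct product of finite fields, regarded here as an additive group. Li, Davis, Huczynska, Johnson and Polhill \cite{LDHJP} constructed PDSs with generalized Denniston parameters in $\F_{q^{m\ell}}\times\F_{q^{m(\ell+1)}}$. Following Ott \cite{Ott}, their Problem 4 asks for PDSs in other Galois domains $\F_{q_1}\times\F_{q_2}$. Few are known when the characteristics differ. They include the Paley type sets of Polhill \cite{Polhill} and the generalizations by Momihara and Xiang \cite{MX21}.

We study this problem for Hadamard parameters. The order of the group is then $4N^2$, so in mixed characteristic the group has the form $\F_{2^{2c}}\times\F_{p^{2t}}$ with $p$ odd. The known results are as follows; see also \cite{DJ,MX19}.
\begin{itemize}
\item An HDS exists for all $c\ge1$ when $p=3$, by Turyn \cite{Turyn}.
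\item An HDS exists for all $c\ge1$ when $t$ is even. This is due to Xia \cite{Xia} for $p\equiv3\pmod4$ and to Chen \cite{Chen} in general, after work of Wilson and Xiang \cite{WX}.
\item For $c=t=1$ an HDS exists only when $p=3$, by McFarland \cite{McF89}. Further necessary conditions were found by Chan \cite{Chan}.
\item For $p>3$ and $t$ odd there is no reversible HDS, by McFarland \cite{McF90}.
\end{itemize}
We know of no earlier HDS in these groups with $p>3$ and $t$ odd. The difficulty is that $p$ is self-conjugate modulo the exponent of the group. All character sums must therefore be divisible by $p^t$, which is the setting where the classical nonexistence arguments are strongest. Recent work on difference sets includes a new family of HDSs \cite{Schmidt} and new non-Hadamard parameter families \cite{FKSX,Kolsch}.

\subsection{Hadamard Parameters in Mixed Characteristic and Walsh Spectra}

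Our first theorem decides, for each $q$, whether examples exist.

\begin{theorem}\label{thm-domain}
Let $q>1$ be a power of an odd prime $p$. The following are equivalent.
\begin{itemize}
\item[(1)] $\F_{2^m}\times\F_q$ contains a PDS with Hadamard parameters for some $m$.
\item[(2)] $\F_{2^m}\times\F_q$ contains such a PDS for every sufficiently large even $m$.
\item[(3)] Either $q=p^{2t}$ with $t\ge2$, or $q=p^2$ and $p+1$ is a power of $2$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] For large $c$ there are HDSs in $\Z_2^{2c}\times\Z_7^2$, in $\Z_2^{2c}\times\Z_{31}^2$, and in $\Z_2^{2c}\times\Z_p^6$ for every odd prime $p$. No value of $c$ works for $\Z_2^{2c}\times\Z_5^2$.
\item[(2)] The new part of Theorem~\ref{thm-domain} is the existence statement. The necessity of the Mersenne condition follows from a self-conjugacy argument of the kind used in \cite{Chan,McF89}. We include a proof but claim no novelty for it.
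\item[(3)] The direct product of two groups containing HDSs also contains one \cite{Menon}. Hence $\F_{2^{2c}}\times\F_{q_1}\times\dots\times\F_{q_s}$ contains an HDS for all large $c$ whenever every $q_i$ satisfies (3).
\end{itemize}
\end{remark}

Theorem~\ref{thm-domain} is an application of our main result, Theorem~\ref{thm-main}, which characterizes the Walsh spectra of vector-valued functions. Its one-dimensional case says that Parseval's identity is the only restriction on the normalized absolute spectrum of a Boolean function, once the number of variables is unrestricted.

\begin{theorem}\label{thm-boolean}
Let $w_1,\dots,w_{2^j}$ be nonnegative elements of $\Z[1/2]$, not necessarily distinct, with $\sum_i w_i^2=2^j$. For every sufficiently large $c$ there is a function $f:\F_2^{2c}\to\{\pm1\}$ such that the numbers
\[
2^{-c}\,\Big|\sum_x(-1)^{\xi\cdot x}f(x)\Big|,\qquad \xi\in\F_2^{2c},
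\]
are $w_1,\dots,w_{2^j}$, each repeated $2^{2c-j}$ times.
\end{theorem}

Equivalently, some coset of the first-order Reed--Muller code of length $2^{2c}$ has the weights $2^{2c-1}\pm2^{c-1}w_i$ with these frequencies. Bent and plateaued functions are the cases with one nonzero value $w_i$.

Section~\ref{sec-prelim} fixes notation for group rings, Walsh transforms and lists of vectors. Section~\ref{sec-statement} states the main result and derives the criterion for HDSs. Section~\ref{sec-proof} proves the main result and Theorem~\ref{thm-domain}. Section~\ref{sec-conclusion} discusses what remains open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Group Rings and Perfect Elements}

Let $K$ be a finite group. We identify an element $g=\sum_x g(x)x$ of $\R K$ with its column vector of coefficients, and put $g^{(-1)}=\sum_xg(x)x^{-1}$. We call $g$
\begin{itemize}
\item \emph{binary} if all its coefficients are $\pm1$,
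\item \emph{perfect} if $gg^{(-1)}=|K|$,
\item \emph{symmetric} if $g=g^{(-1)}$.
\end{itemize}
For abelian $K$, an element $g$ is perfect if and only if $|\psi(g)|^2=|K|$ for every character $\psi$.

\begin{fact}[see \cite{DJ,Menon}]\label{fact-hds}
Let $|G|>1$. A subset $D$ of $G$ is an HDS if and only if the binary element with coefficient $-1$ on $D$ and $+1$ elsewhere is perfect.
\end{fact}

\subsection{The Walsh Transform}

Write $E_m=\F_2^m$. The \emph{Walsh transform} of $\Phi:E_m\to\R^d$ is
\[
\wh\Phi(\xi)=2^{-m/2}\sum_{x\in E_m}(-1)^{\xi\cdot x}\Phi(x).
\]
Applying it twice returns $\Phi$. Parseval's identity reads
\begin{equation}\label{eq-parseval}
\sum_x\Phi(x)\Phi(x)^T=\sum_\xi\wh\Phi(\xi)\wh\Phi(\xi)^T .
\end{equation}

\begin{lemma}\label{lem-rows}
Let $c\ge1$, let $\Phi:E_{2c}\to\R K$, and put $F=\sum_x x\,\Phi(x)\in\R[E_{2c}\times K]$. Then $F$ is perfect if and only if every value of $\wh\Phi$ is perfect. Moreover, $F$ is binary (respectively symmetric) if and only if every value of $\Phi$ is.
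\end{lemma}

\begin{proof}
The character $x\mapsto(-1)^{\xi\cdot x}$ of $E_{2c}$ sends $FF^{(-1)}$ to $4^c\,\wh\Phi(\xi)\wh\Phi(\xi)^{(-1)}$. These images determine $FF^{(-1)}$, which proves the first statement. The second holds because every element of $E_{2c}$ is its own inverse.
\end{proof}

\subsection{Lists of Vectors}

Throughout, $R=\Z[1/2]$. A \emph{list} is a finite multiset of vectors in $\R^d$, where each vector is identified with its negative. We write $\cU+\cW$ for the union of lists with multiplicities added, and $a\,\cU$ for $a$ copies of $\cU$. Put
\[
M(\cU)=\sum_{u\in\cU}uu^T,\qquad \langle\cU\rangle=\sum_{u\in\cU}Ru .
\]
The list of values of a function $\Phi$ is denoted by $[\Phi]$.

\begin{lemma}\label{lem-pad}
Let $\Phi:E_m\to\R^d$ and define $\Psi(x,s,t)=(-1)^{st}\Phi(x)$ on $E_{m+2}$. Then $[\Psi]=4[\Phi]$ and $[\wh\Psi]=4[\wh\Phi]$.
\end{lemma}

\begin{proof}
The function $(-1)^{st}$ on $E_2$ is its own Walsh transform.
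\end{proof}

\section{Statement of the Main Result}\label{sec-statement}

\begin{theorem}\label{thm-main}
Let $\cU$ and $\cW$ be lists in $\Q^d$, both of size $2^j$. The following are equivalent.
\begin{itemize}
\item[(1)] $M(\cU)=M(\cW)$ and $\langle\cU\rangle=\langle\cW\rangle$.
\item[(2)] For some $c$ there is a function $\Phi:E_{2c}\to\Q^d$ with $[\Phi]=2^{2c-j}\,\cU$ and $[\wh\Phi]=2^{2c-j}\,\cW$.
\item[(3)] Such a function exists for every sufficiently large $c$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-boolean} from Theorem~\ref{thm-main}]
Let $\cU$ consist of $2^j$ copies of $1$, and let $\cW=\{w_1,\dots,w_{2^j}\}$. Then $M(\cU)=M(\cW)=2^j$. The ideal $\langle\cW\rangle$ of $R$ contains the unit $\sum w_i^2=2^j$, so it equals $R=\langle\cU\rangle$.
\end{proof}

Combining Theorem~\ref{thm-main} with Fact~\ref{fact-hds} and Lemma~\ref{lem-rows} gives the following criterion, which involves only the group ring of $K$.

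\begin{theorem}\label{thm-criterion}
For a finite group $K$, the following are equivalent.
\begin{itemize}
\item[(1)] $E_{2c}\times K$ contains an HDS for some $c\ge1$.
\item[(2)] $E_{2c}\times K$ contains an HDS for every sufficiently large $c$.
\item[(3)] There are a list $\cU$ of binary elements of $\Q K$ and a list $\cW$ of perfect elements of $\Q K$, whose common size is a power of $2$, such that $M(\cU)=M(\cW)$ and $\langle\cU\rangle=\langle\cW\rangle$.
\end{itemize}
The same equivalence holds for strongly regular Cayley graphs with Hadamard parameters, if the members of $\cU$ are also required to be symmetric.
\end{theorem}

In practice it is easier to solve a linear system twice than to find the lists directly.

\begin{corollary}\label{cor-system}
Let $\cF$ and $\cG$ be finite subsets of $\Q^d$, closed under negation, with $\langle\cF\rangle=\langle\cG\rangle$. Suppose that the system
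\begin{equation}\label{eq-system}
\sum_{f\in\cF}\alpha_f=\sum_{g\in\cG}\beta_g=1,\qquad
\sum_{f\in\cF}\alpha_f\,ff^T=\sum_{g\in\cG}\beta_g\,gg^T
\end{equation}
has a solution in positive real numbers, and also a solution in $R$ with arbitrary signs. Then for every sufficiently large $c$ there is $\Phi:E_{2c}\to\cF$ such that $\wh\Phi$ takes its values in $\cG$.
\end{corollary}

\begin{proof}
The real solutions form a translate, by a solution in $R$, of a subspace with an integer basis. So the solutions in $R$ are dense among them, and one of these is positive. Multiplying it by a suitable $2^j$ gives the multiplicities of two lists of size $2^j$, in which all members of $\cF$ and of $\cG$ respectively occur. Now apply Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}
Several ideas in the proofs have earlier sources.
\begin{itemize}
\item[(1)] Lemma~\ref{lem-tiling} adapts Wilson's cyclotomic method \cite{Wilson72}. We replace the multiplicative group of a finite field by the group of $1$-units of a local ring. This group is itself an affine space, so no exceptional zero element is left uncovered.
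\item[(2)] Lemma~\ref{lem-pairing} is a Maiorana--McFarland type construction, close to Agievich's bent rectangles \cite{Agievich}.
\item[(3)] Combining a positive solution with a signed integral one, as in Corollary~\ref{cor-system}, is familiar from design theory \cite{GJ}.
\item[(4)] Existence after multiplication by a large power of $2$ was proved for Hadamard matrices by Seberry \cite{Seberry} and for cocyclic Hadamard matrices by de Launey and Smith \cite{dLS}.
\end{itemize}
\end{remark}

\section{Proof of the Main Result}\label{sec-proof}

We first show that the entries of a spectrum can be paired in any way, and each pair $x,y$ replaced by $(x\pm y)/\sqrt2$, without changing the values of the function up to sign. We then show that such operations connect any two lists satisfying Theorem~\ref{thm-main}(1), after both are repeated sufficiently often.

\subsection{Pairing the Entries of a Spectrum}

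\begin{lemma}\label{lem-tiling}
Let $\pi$ be a permutation of $E_m$. There are an integer $s$, a map $\chi:E_s\to E_m$ whose fibers have equal size, and two families $\cP_1,\cP_2$ of injective affine maps $E_m\to E_s$, such that
\begin{itemize}
\item[(1)] the images of the maps in each family partition $E_s$;
\item[(2)] $\chi\circ\alpha$ is the identity for $\alpha\in\cP_1$, and $\chi\circ\alpha=\pi$ for $\alpha\in\cP_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be the quotient of $\F_2[y_0,\dots,y_m,z_0,\dots,z_m]$ by the ideal generated by all monomials of degree $2^{m+1}+1$. Let $\mathfrak m$ be its maximal ideal. The set $A=1+\mathfrak m$ is a finite abelian $2$-group under multiplication. It is also an affine space over $\F_2$, which we identify with $E_s$. Multiplication by a fixed element of $A$ is an affine bijection of $A$. Define affine maps $E_m\to A$ by
\[
\alpha_1(\xi)=1+y_0+\sum_{i=1}^m\xi_iy_i,\qquad
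\alpha_2(\xi)=1+z_0+\sum_{i=1}^m\xi_iz_i .
\]

We claim that the $2^{m+1}$ elements $\alpha_1(\xi),\alpha_2(\xi)$ are linearly independent in the $\F_2$-space $A/A^2$. As polynomials they are distinct and irreducible, so a product of a nonempty set of them is not a square. Over $\F_2$ this means that the product contains a monomial with an odd exponent. Its degree is at most $2^{m+1}$, so that monomial survives in $S$. A square in $S$ involves only monomials with even exponents, which proves the claim.

Consequently there is a homomorphism $\chi$ from the multiplicative group $A$ to the additive group $E_m$ with
\[
\chi(\alpha_1(\xi))=\xi,\qquad \chi(\alpha_2(\xi))=\pi(\xi)\qquad\text{for all }\xi\in E_m .
\]
Let $T=\ker\chi$. Each $\alpha_i$ maps $E_m$ bijectively onto a transversal of $T$ in $A$. Hence the families $\cP_i=\{\tau\alpha_i\mid\tau\in T\}$ have the required properties.
\end{proof}

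Fix a list $\cU$. We say that a list $\cL$ is \emph{attained in dimension $m$} if there is a function $\Phi$ on $E_m$ such that $[\Phi]$ is a positive integer multiple of $\cU$ and $[\wh\Phi]$ is a positive integer multiple of $\cL$.

\begin{lemma}\label{lem-pairing}
Suppose that $\cL$ is attained in dimension $m$. Split $\cL$ into pairs in any way, and let $\cL'$ be obtained by replacing each pair $x,y$ with $(x+y)/\sqrt2$ and $(x-y)/\sqrt2$. Then $\cL'$ is attained in some dimension $m'\equiv m+1\pmod2$.
\end{lemma}

\begin{proof}
The list $\cL'$ does not depend on the signs chosen for $x$ and $y$. Let $\Phi$ attain $\cL$. Choose a fixed-point-free involution $\pi$ of $E_m$ such that the pairs $\wh\Phi(\xi),\wh\Phi(\pi\xi)$ run through the given pairs of $\cL$ equally often, up to sign.

Apply Lemma~\ref{lem-tiling} to $\pi$. Each family has $2^{s-m}$ members, so we can index the members of both families together by the elements $y$ of $E_{s-m+1}$. Write them as $\alpha_y(\xi)=A_y\xi+b_y$, where $A_y$ is an $s\times m$ matrix of rank $m$. Define $\Psi$ on $E_s\times E_{s-m+1}$ by
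\[
\Psi(x,y)=(-1)^{b_y\cdot x}\,\Phi(A_y^Tx)
=2^{-m/2}\sum_{\xi\in E_m}(-1)^{\alpha_y(\xi)\cdot x}\,\wh\Phi(\xi).
\]
Each $A_y^T$ is surjective, so the first expression shows that $[\Psi]$ is a multiple of $[\Phi]$. The second expression gives
\[
\wh\Psi(a,\eta)=\frac1{\sqrt2}\sum_{(y,\xi):\ \alpha_y(\xi)=a}(-1)^{\eta\cdot y}\,\wh\Phi(\xi).
\]
For each $a\in E_s$ this sum has exactly two terms, one from each family. If $y_1\ne y_2$ are their indices, then
\[
\wh\Psi(a,\eta)=\frac{(-1)^{\eta\cdot y_1}\,\wh\Phi(\chi(a))+(-1)^{\eta\cdot y_2}\,\wh\Phi(\pi\chi(a))}{\sqrt2}.
\]
The two signs agree for exactly half of the vectors $\eta$, and $\chi$ takes every value equally often. Thus $[\wh\Psi]$ is a multiple of $\cL'$. The new dimension is $m'=2s-m+1$.
\end{proof}

An \emph{elementary move} changes four entries of a list by the rule
\begin{equation}\label{eq-move}
x,\ x,\ y,\ y\quad\longleftrightarrow\quad x+y,\ x-y,\ 0,\ 0,
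\end{equation}
applied in either direction. We write $\cL\sim\cL'$ if a sequence of elementary moves takes $\cL$ to $\cL'$. This equivalence relation is compatible with addition of lists.

\begin{lemma}\label{lem-move}
If $\cL$ is attained in an even dimension and $\cL\sim\cL'$, then $\cL'$ is attained in an even dimension.
\end{lemma}

\begin{proof}
It suffices to treat one move. The size of $\cL$ is a power of $2$ and is at least $4$. We apply Lemma~\ref{lem-pairing} twice.

The entries not involved in the move are paired arbitrarily, and the two outputs of each pair are paired again. This restores them.

On the left side of \eqref{eq-move}, pair $x$ with $y$ twice. This gives two copies of each of $(x+y)/\sqrt2$ and $(x-y)/\sqrt2$. Pairing equal entries then gives the right side. For the reverse direction, first pair each of $x+y$ and $x-y$ with $0$. Then pair each copy of $(x+y)/\sqrt2$ with a copy of $(x-y)/\sqrt2$.
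\end{proof}

\subsection{Connecting Two Lists}

\begin{lemma}\label{lem-connect}
Let $\cU$ and $\cW$ be nonempty lists in $\Q^d$ of the same size, with $M(\cU)=M(\cW)$ and $\langle\cU\rangle=\langle\cW\rangle$. Then $2^i\cU\sim2^i\cW$ for some $i\ge0$.
\end{lemma}

\begin{proof}
Put $\Lambda=\langle\cU\rangle$. All lists in this proof have their entries in $\Lambda$.

\medskip\noindent\textbf{Step 1: every list can be produced from copies of $\cU$.}
Call $x\in\Lambda$ \emph{reachable} if it occurs in a list equivalent to a multiple of $\cU$. If $x$ and $y$ are reachable, then adding lists produces one that contains $x,x,y,y$. So $x+y$, $x-y$ and $0$ are reachable. If $x$ is reachable, we can therefore produce $x,0,0,0$, and \eqref{eq-move} turns these into four copies of $x/2$.

It follows that every element of $\Lambda$ is reachable. Thus any given list is contained in a list equivalent to $a\,\cU$, for all sufficiently large $a$. The same holds for $\cW$.

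\medskip\noindent\textbf{Step 2: multiples of $\cU$ and $\cW$ become equivalent after a common list is added.}
The equivalence classes of lists form a commutative monoid. Let $\mathcal K$ be its Grothendieck group, so that two lists have the same image in $\mathcal K$ exactly when they become equivalent after adding a common list. Write $(x)$ for the image in $\mathcal K\otimes R$ of the one-entry list $x$, and put $h(x)=(x)-(0)$. Then $h(-x)=h(x)$, and \eqref{eq-move} gives the parallelogram law
\[
h(x+y)+h(x-y)=2h(x)+2h(y).
\]

We now use the classical polarization argument. Put $B(x,y)=\frac14\big(h(x+y)-h(x-y)\big)$. Then $B$ is symmetric, $B(0,y)=0$ and $B(x,x)=h(x)$. The parallelogram law also gives
\[
B(x+z,y)+B(x-z,y)=2B(x,y).
\]
Taking $z=x$ shows that $2B(x,y)=B(2x,y)$. Since $2$ is invertible on $\Lambda$ and on $\mathcal K\otimes R$, it follows that $B$ is $R$-bilinear.

The module $\Lambda$ is free over the principal ideal domain $R$, and a basis $e_1,\dots,e_r$ of it is linearly independent over $\Q$. If $u=\sum_a u_ae_a$, then $h(u)=\sum_{a,b}u_au_bB(e_a,e_b)$. The equality $M(\cU)=M(\cW)$ says that
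\[
\sum_{u\in\cU}u_au_b=\sum_{w\in\cW}w_aw_b\qquad\text{for all }a,b .
\]
Hence $\sum_{u\in\cU}h(u)=\sum_{w\in\cW}h(w)$. As the two lists have the same size, they have the same image in $\mathcal K\otimes R$. Their difference in $\mathcal K$ is therefore annihilated by some $2^{i_0}$. Putting $\cU'=2^{i_0}\cU$ and $\cW'=2^{i_0}\cW$, we obtain a list $\cC$ with
\[
\cU'+\cC\sim\cW'+\cC .
\]

\medskip\noindent\textbf{Step 3: the common list can be removed.}
By Step 1, choose $a$ such that each of $a\,\cU'$ and $a\,\cW'$ is equivalent to a list containing $\cC$. Then
\[
a\,\cU'+\cU'\sim a\,\cU'+\cW',\qquad a\,\cW'+\cU'\sim a\,\cW'+\cW'.
\]
Let $b\ge2a$ be a power of $2$. Using the first relation $b-a$ times and then the second relation $a$ times, we get
\[
b\,\cU'\ \sim\ a\,\cU'+(b-a)\cW'\ \sim\ b\,\cW'. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume (2). Equation~\eqref{eq-parseval} gives $M(\cU)=M(\cW)$. Since the dimension is even, each value of $\wh\Phi$ is an $R$-linear combination of values of $\Phi$, and conversely. So (1) holds. The equivalence of (2) and (3) follows from Lemma~\ref{lem-pad}.

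Assume (1), and write $\cU=\{u_y\mid y\in E_j\}$. The function $\Phi(x,y)=(-1)^{x\cdot y}u_y$ on $E_{2j}$ has $\wh\Phi(\xi,\eta)=(-1)^{\xi\cdot\eta}u_\xi$. Thus $\cU$ is attained in an even dimension. By Lemma~\ref{lem-pad}, so is $2^i\cU$ for every $i$. By Lemmas~\ref{lem-connect} and~\ref{lem-move}, some $2^i\cW$ is attained in an even dimension. This is (2).
\end{proof}

\subsection{Application to Galois Domains}

We need one more elementary lemma. Call a vector $h\in\{\pm1\}^n$ \emph{nearly balanced} if its entries sum to $\pm1$.

\begin{lemma}\label{lem-span}
Let $n\ge3$ be odd. Let $X$ be a symmetric $n\times n$ matrix over $R$ whose diagonal entries all equal $a$, and whose $n^2$ entries sum to $a$. Then $X$ is an $R$-linear combination of matrices $hh^T$ with $h$ nearly balanced.
\end{lemma}

\begin{proof}
Subtracting $a\,h_0h_0^T$ for one nearly balanced $h_0$, we may assume that $a=0$. Then $X$ is a weighting of the edges of the complete graph with total weight zero. It is therefore an $R$-linear combination of differences of two adjacent edges, that is, of matrices
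\[
e_i(e_j-e_k)^T+(e_j-e_k)e_i^T\qquad\text{with $i,j,k$ distinct.}
\]
Let $h'$ vanish at $i,j,k$ and have entries $\pm1$ summing to zero elsewhere. For $\epsilon,\epsilon'\in\{\pm1\}$, the vector $h_{\epsilon\epsilon'}=h'+\epsilon e_i+\epsilon'(e_j-e_k)$ is nearly balanced. The displayed matrix equals $\frac14\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,h_{\epsilon\epsilon'}h_{\epsilon\epsilon'}^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-domain}]
Clearly (2) implies (1).

\medskip\noindent\textbf{(3) implies (2).}
Let $P=\F_p^{2t}$, written additively, and put $n=p^t$. Write $1_X$ for the indicator vector of $X\subseteq P$, and put $\delta_x=1_{\{x\}}$, $\one=1_P$ and $J=\one\one^T$. The letter $L$ always denotes a $t$-dimensional subspace of $P$. Fix a spread $\cS$, that is, a set of $n+1$ such subspaces meeting pairwise in $0$. Then
\begin{equation}\label{eq-spread}
\sum_{L\in\cS}1_L=\one+n\delta_0 .
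\end{equation}

Let $\cF$ be the set of all pullbacks to $P$ of nearly balanced vectors on the quotients $P/L$, for all $L$. Let
\[
\cG=\{\pm n\delta_x\mid x\in P\}\ \cup\ \{\pm(n\delta_x-2\cdot1_{x+L})\mid x\in P,\ \dim L=t\}.
\]
The members of $\cF$ are binary. The members of $\cG$ are perfect, because each of their character sums is $\pm n$ times a root of unity. By Fact~\ref{fact-hds} and Lemma~\ref{lem-rows}, it suffices to verify the three hypotheses of Corollary~\ref{cor-system}.

\smallskip\noindent\emph{The spans agree.}
Both spans equal the $R$-span of all the vectors $1_{x+L}$. Indeed, $2\cdot1_{x+L}$ is a difference of two members of $\cF$, and also of two members of $\cG$. Conversely, the members of $\cF$ clearly lie in this span, and the members of $\cG$ do so by \eqref{eq-spread}.

\smallskip\noindent\emph{There is a positive solution.}
The set $\cF$ is invariant under the affine group of $P$, which is doubly transitive. So the average of $ff^T$ over $\cF$ is a linear combination of $I$ and $J$. Its diagonal entries are $1$, and its entries sum to $n^2$ because $\one^Tf=\pm n$. Hence this average is $I$. The set $\cG$ is invariant under translations and consists of perfect elements, so the average of $gg^T$ over $\cG$ is also $I$. The uniform weights therefore solve \eqref{eq-system}.

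\smallskip\noindent\emph{There is a solution in $R$.}
Put $g_0=n\delta_0$ and $g_L=n\delta_0-2\cdot1_L$, and let
\[
M=g_0g_0^T+\frac14\sum_{L\in\cS}\big(g_Lg_L^T-g_0g_0^T\big).
\]
The coefficients of this combination lie in $R$ and sum to $1$. For a subspace $H$ of $P$, put
\[
C_H=1_H1_H^T-\tfrac12\big(1_H\one^T+\one\,1_H^T\big),
\]
a matrix with zero diagonal. Expanding with the help of \eqref{eq-spread} gives
\[
M=\sum_{L\in\cS}1_L1_L^T-\frac n2\big(\delta_0\one^T+\one\,\delta_0^T\big)=J+\sum_{L\in\cS}C_L .
\]
Let $\cM$ be the $R$-span of the matrices $ff^T$ with $f\in\cF$. It suffices to prove that $M\in\cM$. The coefficients will then sum to $1$, since $M$ and all the $ff^T$ have unit diagonal.

If $H\supseteq L$, then $C_H$ is pulled back from a matrix indexed by $P/L$, whose entries sum to $-|H/L|\,(n-|H/L|)$. This sum is $-(n-1)$ for $H=L$, and is $-p^{2t-2}(p-1)$ when $H$ is a hyperplane. Likewise, $J$ is pulled back from a matrix with unit diagonal and entry sum $n^2$. Lemma~\ref{lem-span}, applied on $P/L$, now gives
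\begin{equation}\label{eq-first}
J+(n+1)C_L\in\cM\qquad\text{for every }L .
\end{equation}
Summing over $\cS$ shows that $(n+1)M\in\cM$. If $t=1$ and $p+1$ is a power of $2$, then $n+1$ is a unit of $R$ and we are done.

Suppose that $t\ge2$. Let $H$ and $H'$ be hyperplanes with $H\supseteq L$. Lemma~\ref{lem-span}, with $a=0$, gives
\[
p^{2t-2}C_L-\frac{n-1}{p-1}\,C_H\in\cM,\qquad C_H-C_{H'}\in\cM .
\]
For the second relation we work modulo a $t$-dimensional subspace of $H\cap H'$, which exists because $2t-2\ge t$. It follows that $p^{2t-2}(C_L-C_{L'})\in\cM$ for all $L,L'$. Fixing $L'$ and using \eqref{eq-first}, we obtain
\[
p^{2t-2}M=p^{2t-2}\big(J+(n+1)C_{L'}\big)+\sum_{L\in\cS}p^{2t-2}(C_L-C_{L'})\in\cM .
\]
Since $n+1$ and $p^{2t-2}$ are coprime, $M\in\cM$.

\medskip\noindent\textbf{(1) implies (3).}
The order of the group is $4N^2$, so $m=2c$ and $q=p^{2t}$. Suppose that $t=1$, and let $P=\F_p^2$. By Lemma~\ref{lem-rows} there is $\Phi:E_{2c}\to\Z P$ with binary values such that $|\psi(\wh\Phi(\xi))|=p$ for all $\xi$ and all characters $\psi$ of $P$.

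Let $\zeta$ be a primitive $p$-th root of unity. The number $2^c\psi(\wh\Phi(\xi))$ lies in $\Z[\zeta]$ and has absolute value $2^cp$. The unique prime ideal of $\Z[\zeta]$ above $p$ is fixed by complex conjugation, so this number is divisible by $p$. Inverting the Walsh transform shows that every $\psi(\Phi(x))$ is divisible by $p$. By \eqref{eq-parseval},
\begin{equation}\label{eq-energy}
\sum_{x\in E_{2c}}|\psi(\Phi(x))|^2=4^cp^2\qquad\text{for every }\psi .
\end{equation}

For the principal character $\psi_0$, each $\psi_0(\Phi(x))$ is an odd multiple of $p$. So \eqref{eq-energy} forces $\psi_0(\Phi(x))=\pm p$. Parseval's identity on $P$ then gives
\begin{equation}\label{eq-row}
\sum_{\psi\ne\psi_0}|\psi(\Phi(x))|^2=p^4-p^2\qquad\text{for every }x .
\end{equation}

Fix $x$, and choose $\psi\ne\psi_0$ with $\psi(\Phi(x))\ne0$. Let $L=\ker\psi$, and let $s_i$ be the sum of the coefficients of $\Phi(x)$ on the coset of $L$ where $\psi=\zeta^i$. Since $\sum_is_i\zeta^i$ is nonzero and divisible by $p$, the $s_i$ are congruent modulo $p$ but not all equal. They are odd and lie in $[-p,p]$, so they all equal $\pm p$. Thus $\Phi(x)$ is constant on the cosets of $L$, and only characters that are principal on $L$ contribute to \eqref{eq-row}.

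In this way each $x$ determines a unique line $L$. Fix a line $L$ and sum \eqref{eq-energy} over the $p-1$ characters with kernel $L$. Comparing with \eqref{eq-row}, the number of $x$ that determine $L$ is
\[
\frac{4^cp^2(p-1)}{p^4-p^2}=\frac{4^c}{p+1}.
\]
Hence $p+1$ is a power of $2$.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

We have characterized the values and Walsh spectra of rational vector-valued functions up to signs and repetition. This reduces the existence of Hadamard parameters in $\Z_2^{2c}\times K$, for large $c$, to a question in the group ring of $K$. We have answered that question for every elementary abelian group $K$ of odd order.

The results have two limits. The PDSs of Theorem~\ref{thm-domain} have $\lambda=\mu$, and in the new cases they cannot be reversible. They therefore give symmetric designs and group-invariant Hadamard matrices, but not SRGs. Also, we do not obtain new parameters for two-weight codes, so Problem 3 of \cite{LDHJP} is not solved here.

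\medskip\noindent\textbf{Problem 1}: The proof gives no useful bound on $c$, because Lemma~\ref{lem-tiling} increases the dimension very quickly. What is the least $c$ for which $\Z_2^{2c}\times\Z_7^2$, or $\Z_2^{2c}\times\Z_5^6$, contains an HDS?

\medskip\noindent\textbf{Problem 2}: Determine all abelian groups $K$ of odd order that satisfy Theorem~\ref{thm-criterion}(3). Natural next cases are the nonelementary abelian $p$-groups, and the Galois domains with several odd characteristics in which some $\F_{p^2}$ occurs with $p$ not a Mersenne prime.

\medskip\noindent\textbf{Problem 3}: Theorem~\ref{thm-main} treats values only up to sign and gives the origin no special role. A version that prescribes signs, and allows exceptional values of $\Phi(0)$ and $\wh\Phi(0)$, would apply to binary projective two-weight codes. Is there such a version?

\medskip\noindent\textbf{Problem 4}: Lemma~\ref{lem-pairing} uses the fact that any two points of $\F_2^m$ form an affine line. Is there an analogue of Theorem~\ref{thm-main} for the Fourier transform on $\F_p^m$ with $p$ odd?

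\begin{thebibliography}{99}
\bibitem{Agievich} S. Agievich, Bent rectangles, in \emph{Boolean Functions in Cryptology and Information Security}, IOS Press, 2008, 3--22.
\bibitem{Chan} W. K. Chan, Necessary conditions for Menon difference sets, \emph{Des. Codes Cryptogr.} 3 (1993), 147--154.
\bibitem{Chen} Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} 3 (1997), 234--256.
\bibitem{DJ} J. A. Davis and J. Jedwab, A survey of Hadamard difference sets, in \emph{Groups, Difference Sets, and the Monster}, de Gruyter, 1996, 145--156.
\bibitem{dLS} W. de Launey and M. J. Smith, Cocyclic orthogonal designs and the asymptotic existence of cocyclic Hadamard matrices and maximal size relative difference sets with forbidden subgroup of size 2, \emph{J. Combin. Theory Ser. A} 93 (2001), 37--92.
\bibitem{FKSX} T. Feng, L. Kang, B. Schmidt and Q. Xiang, Five infinite families of counterexamples to the multiplier conjecture, arXiv:2612.09665.
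\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.
\bibitem{Kolsch} L. K\"olsch, A new family of abelian difference sets disproving the multiplier conjecture, arXiv:2612.07668.
\bibitem{LDHJP} S. Li, J. A. Davis, S. Huczynska, L. Johnson and J. Polhill, Strongly regular graphs with generalized Denniston and dual generalized Denniston parameters, arXiv:2501.18830.
\bibitem{Ma} S. L. Ma, A survey of partial difference sets, \emph{Des. Codes Cryptogr.} 4 (1994), 221--261.
\bibitem{McF89} R. L. McFarland, Difference sets in abelian groups of order $4p^2$, \emph{Mitt. Math. Sem. Giessen} 192 (1989), 1--70.
\bibitem{McF90} R. L. McFarland, Sub-difference sets of Hadamard difference sets, \emph{J. Combin. Theory Ser. A} 54 (1990), 112--122.
\bibitem{Menon} P. Kesava Menon, On difference sets whose parameters satisfy a certain relation, \emph{Proc. Amer. Math. Soc.} 13 (1962), 739--745.
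\bibitem{MX19} K. Momihara and Q. Xiang, Generalized constructions of Menon--Hadamard difference sets, arXiv:1905.08470.
\bibitem{MX21} K. Momihara and Q. Xiang, New constructions of strongly regular Cayley graphs on abelian non $p$-groups, \emph{J. Combin. Theory Ser. A} (2021).
\bibitem{Ott} U. Ott, On Jacobi sums, difference sets and partial difference sets in Galois domains, \emph{Des. Codes Cryptogr.} 80 (2016), 241--281.
\bibitem{Polhill} J. Polhill, Paley partial difference sets in groups of order $n^4$ and $9n^4$ for any odd $n>1$, \emph{J. Combin. Theory Ser. A} 117 (2010), 1027--1036.
\bibitem{Schmidt} B. Schmidt, A family of Gauss type Hadamard difference sets, arXiv:2609.07088.
\bibitem{Seberry} J. Seberry Wallis, On the existence of Hadamard matrices, \emph{J. Combin. Theory Ser. A} 21 (1976), 188--195.
\bibitem{Turyn} R. J. Turyn, A special class of Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} 36 (1984), 111--115.
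\bibitem{Wilson72} R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, \emph{J. Number Theory} 4 (1972), 17--47.
\bibitem{WX} R. M. Wilson and Q. Xiang, Constructions of Hadamard difference sets, \emph{J. Combin. Theory Ser. A} 77 (1997), 148--160.
\bibitem{Xia} M. Y. Xia, Some infinite classes of special Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} 61 (1992), 230--242.
\end{thebibliography}

\end{document}
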